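# A short self-contained proof of the stabiliser theorem for star-transitive and st(edge)-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giudici, Li, Seress and Thomas determined the vertex stabilisers of vertex-transitive graphs that are star-transitive and st(edge)-transitive. Their proof rests on several classification theorems for $s$-arc-transitive graphs and on a computer calculation. We give a direct proof using only textbook finite group theory.

## 1. Introduction

Throughout, $\Gamma$ is a finite connected simple graph of minimum valency at least $3$, and $G\le\operatorname{Aut}\Gamma$. An *$s$-arc* is a non-backtracking walk of length $s$, and an *arc* is an $s$-arc for some $s\ge1$. The graph is *$(G,s)$-transitive* if $G$ is transitive on $s$-arcs but not on $(s+1)$-arcs. We write $\Gamma(v)$ for the set of neighbours of $v$.

Lazarovich introduced the following conditions in his work on the uniqueness of polygonal complexes (see [3]).

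- $\Gamma$ is *$G$-star-transitive* if every bijection $\Gamma(v)\to\Gamma(v')$ is induced by an element of $G$ taking $v$ to $v'$.
- $\Gamma$ is *$G$-st(edge)-transitive* if, for all $1$-arcs $(v,w)$ and $(v',w')$, every pair of bijections $\Gamma(v)\setminus\{w\}\to\Gamma(v')\setminus\{w'\}$ and $\Gamma(w)\setminus\{v\}\to\Gamma(w')\setminus\{v'\}$ is induced by an element of $G$ taking $(v,w)$ to $(v',w')$.

**Theorem A** (Giudici–Li–Seress–Thomas [3, Theorem 1.1]). *Let $G$ be vertex-transitive, let $\Gamma$ have valency $r\ge3$, and let $v$ be a vertex. Then $\Gamma$ is $G$-star-transitive and $G$-st(edge)-transitive if and only if one of the following holds:*

1. *$\Gamma$ is $(G,3)$-transitive and $G_v\cong S_r\times S_{r-1}$;*
2. *$r=3$, $G$ is $4$-arc-transitive, and $G_v\cong S_4$ or $S_4\times S_2$;*
3. *$r=4$, $G$ is $4$-arc-transitive, and $G_v=3^2{:}\mathrm{GL}(2,3)$ or $[3^5]{:}\mathrm{GL}(2,3)$.*

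As in [3], a colon denotes a split extension, and $[3^5]$ is a group of order $3^5$ of unspecified isomorphism type.

### Previous work

The only proof I know of is the one in [3]. It treats three ranges of $r$ separately.

- For $r=3$ it quotes the classification of cubic stabilisers by Tutte [8] and Djoković–Miller [1].
- For $r=4$ it quotes Weiss's results on $s$-transitive graphs (see [11]) and Potočnik's list of amalgams [7].
- For $r\ge5$ it quotes the Thompson–Wielandt theorem [2], Weiss's results and a result on quintic graphs (see [6]). It then eliminates two groups by a GAP computation.

That route also lists the stabilisers for star-transitivity alone, which Theorem A does not need.

### What is new

We prove both directions of Theorem A without quoting any result on graphs and without computation. The parts of the theorems of Tutte, Gardiner and Weiss that Theorem A contains are proved along the way.

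The saving comes from using st(edge)-transitivity at the start, where [3] tests it against a list at the end. Only $r=3,4,5$ can be exceptional, and we treat these together. One centraliser argument (Step 3) eliminates $r=5$ and gives the divisibility condition needed for $r=4$. One commutator bounds the arc-transitivity (Step 4). The cubic $7$-arc-transitive case is then excluded because a group of exponent $2$ is abelian (Step 5).

Several ideas are borrowed. Step 1 is a Thompson–Wielandt argument (compare [2, 9]). The groups $U_i$ along a line, and the use of centres and commutators to bound arc lengths, come from Tutte [8], Weiss [10] and the amalgam method [4].

Section 6, which is not needed for Theorem A, applies the same tools to the vertex-intransitive theorem of [3].

### Tools

Besides Sylow's theorem, the Frattini argument and elementary coprime action, we use three facts about a finite group $H$. As usual, $O_p(H)$ is the largest normal $p$-subgroup, and $O^p(H)$ is the smallest normal subgroup of $p$-power index.

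- **(F1)** If $S$ and $N$ are subnormal in $H$ and $S$ is nonabelian simple, then $S\le N$ or $[S,N]=1$ [5, 6.5.2]. In particular, $S$ normalises $N$.
- **(F2)** If $N$ is subnormal in $H$, then $O_p(H)$ normalises $O^p(N)$. Indeed, $N$ is subnormal of $p$-power index in $NO_p(H)$, so $O^p(N)=O^p(NO_p(H))$.
- **(F3)** (Gaschütz) An abelian normal $p$-subgroup of $H$ has a complement in $H$ if it has one in a Sylow $p$-subgroup of $H$ [5, 3.3.2].

## 2. Two lemmas

Let $K_v$ be the kernel of the action of $G_v$ on $\Gamma(v)$. For an edge $\{v,w\}$ put $K_{vw}=K_v\cap K_w$, so that $K_{vw}\trianglelefteq K_v\trianglelefteq G_{vw}$. Consider the condition

$$K_v\text{ induces }\operatorname{Sym}(\Gamma(w)\setminus\{v\})\text{ for every 1-arc }(v,w).\tag{$*$}$$

**Lemma 1.** *If $\Gamma$ is $G$-st(edge)-transitive, then $(*)$ holds. If $(*)$ holds, then each $G_v$ induces $\operatorname{Sym}(\Gamma(v))$ and is transitive on the $3$-arcs starting at $v$, and*

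$$G_{vw}/K_{vw}=\operatorname{Sym}(\Gamma(v)\setminus\{w\})\times\operatorname{Sym}(\Gamma(w)\setminus\{v\}).\tag{1}$$

*Hence, for vertex-transitive $G$, condition $(*)$ holds if and only if $\Gamma$ is $G$-star-transitive and $G$-st(edge)-transitive.*

*Proof.* For the first claim, take $(v',w')=(v,w)$ and the identity on $\Gamma(v)\setminus\{w\}$.

Assume $(*)$. The group induced on $\Gamma(v)$ contains every point stabiliser of $\operatorname{Sym}(\Gamma(v))$, hence every transposition. So each vertex stabiliser is transitive on the $2$-arcs starting at its vertex. Moreover $K_v$ fixes a $2$-arc $(u,v,w)$ and is transitive on its extensions $(u,v,w,x)$. The subgroup $K_wK_v$ already induces the whole product in (1). The last claim follows. ∎

We shall often use that a normal subgroup of a $2$-transitive group acts trivially or transitively.

**Lemma 2.** *Let $\{v,w\}$ be an edge and $N\le G_{vw}$. If $N_{G_v}(N)$ is transitive on $\Gamma(v)$ and $N_{G_w}(N)$ is transitive on $\Gamma(w)$, then $N=1$.*

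*Proof.* By connectivity, $N_G(N)$ is edge-transitive. So $N$ fixes both ends of every edge. ∎

In Sections 3–5, $G$ is vertex-transitive and $\{v,w\}$ is an edge. In each of them $G$ is transitive on $1$-arcs, so some element of $G$ swaps $v$ and $w$. This is what "by symmetry" refers to.

## 3. Each listed case satisfies $(*)$

In all three cases $G_v$ is $2$-transitive on $\Gamma(v)$.

**Case 1.** Each of the two direct factors of $G_v$ acts trivially or transitively on $\Gamma(v)$. A transitive factor is faithful, because a proper quotient of $S_m$ has order at most $2$, or order $6$ when $m=4$. The factors cannot both be transitive, because commuting transitive groups are regular and $r!>r$. So $K_v$ is one of the factors.

Normal subgroups of a symmetric group are characteristic. Hence $K_{vw}$ is normal in $G_v$, and by symmetry in $G_w$. By Lemma 2, $K_{vw}=1$. Thus $K_v$, which has order at least $(r-1)!$, is faithful on $\Gamma(w)\setminus\{v\}$. This gives $(*)$.

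**Case 2.** As $r=3$, the stabiliser of a $2$-arc $(u,v,w)$ is $K_v$. It is transitive on the two points of $\Gamma(w)\setminus\{v\}$.

**Case 3.** Since $16$ divides $|G_v|$ but not $|S_4|$, the order of $K_v$ is even. If $K_v/K_{vw}$ were a $3$-group, then by symmetry
$$1\ne O^3(K_v)=O^3(K_{vw})=O^3(K_w),$$
contrary to Lemma 2. So $K_v$ induces a transposition on the three points of $\Gamma(w)\setminus\{v\}$. Conjugating by $G_{vw}$ gives the other two transpositions.

This proves the "if" direction. In Sections 4 and 5 we assume $(*)$.

## 4. If $K_{vw}=1$, then case 1 holds

Here $K_v\cong S_{r-1}$, and $G$ is $3$-arc-transitive by Lemma 1.

If $r=3$, then $K_v$ is central in $G_v$ and has a complement in the Sylow $2$-subgroup $G_{vw}=K_v\times K_w$. By (F3), $G_v\cong S_3\times S_2$. This group is too small to be transitive on the twenty-four $4$-arcs starting at $v$.

Let $r\ge4$ and put $H=\langle K_x:x\in\Gamma(v)\rangle$. By $(*)$, $H$ induces $S_r$ on $\Gamma(v)$. It centralises $K_v$, since $[K_x,K_v]\le K_{xv}=1$. As $Z(K_v)=1$, we obtain
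$$G_v=H\times K_v\cong S_r\times S_{r-1}.\tag{2}$$
Comparing orders gives $H_x=K_x$ for $x\in\Gamma(v)$.

Take a $3$-arc $(y,u,v,w)$ and an element $h\in H$ with $u^h=w$. Suppose that $g=h'k$ fixes this arc, where $h'\in H$ and $k\in K_v$. Then $h'\in K_u\cap K_w$, so $h'$ fixes $y$ and $y^h$. Hence $k$ fixes $y$, and it fixes $y^h$ because it commutes with $h$. So the stabiliser of $(y,u,v,w)$ fixes $y^h\in\Gamma(w)\setminus\{v\}$, and $G$ is not $4$-arc-transitive.

## 5. If $K_{vw}\ne1$, then case 2 or case 3 holds

Put $q=r-1$.

### Step 1. We have $q\in\{2,3,4\}$, and $K_{vw}$ is a $p$-group for the prime $p$ dividing $q$

Choose a simple subnormal subgroup $S$ of $K_v$. Define a subgroup $R(H)$ of each finite group $H$, and a subgroup $N$ of $K_{vw}$, as follows.

- If $|S|$ is a prime $p$, put $R(H)=O_p(H)$ and $N=O^p(K_{vw})$.
- Otherwise, let $R(H)$ be generated by the nonabelian simple subnormal subgroups of $H$, and put $N=K_{vw}$.

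If $R(K_v)\le K_w$, then by symmetry $1\ne R(K_v)=R(K_{vw})=R(K_w)$, contrary to Lemma 2. So $R(K_v)$ acts nontrivially on $\Gamma(w)$. Therefore the normal subgroup $\langle R(K_x):x\in\Gamma(w)\rangle$ of $G_w$ is transitive on $\Gamma(w)$.

For $x\in\Gamma(w)$ we have $K_x\trianglelefteq G_{wx}$ and $K_{vw}\trianglelefteq K_w\trianglelefteq G_{wx}$. By (F1) or (F2), $R(K_x)$ normalises $N$. Symmetry and Lemma 2 now give $N=1$.

As $K_{vw}\neq1$, it follows that $|S|=p$ and that $K_{vw}$ is a $p$-group. Moreover $R(K_v)$ induces a nontrivial normal $p$-subgroup of $S_q$. So $(q,p)$ is $(2,2)$, $(3,3)$ or $(4,2)$.

### Step 2. Stabilisers along a line

The group $V=O_p(S_q)$ is regular of order $q$, and a $(q-1)$-cycle permutes its nonidentity elements transitively by conjugation. For an edge $\{x,y\}$ put
$$P_{xy}=O_p(G_{xy}),\qquad Q_y=O_p(K_y)=P_{xy}\cap K_y.$$
By Step 1, $P_{xy}$ is the preimage of $V\times V$ in (1). So $Q_y$ is the stabiliser in $P_{xy}$ of any vertex of $\Gamma(y)\setminus\{x\}$.

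For an arc $\alpha$, let $P(\alpha)$ be its pointwise stabiliser in $P_{xy}$, where $\{x,y\}$ is an edge of $\alpha$. This does not depend on the edge: two consecutive edges meeting at $y$ both give the stabiliser of $\alpha$ in $Q_y$.

Next we choose a *line*, that is, a non-backtracking walk $(x_i)_{i\in\mathbb Z}$, with $x_0=v$ and $x_1=w$. If $q=2$, take any such line and put $T=1$. If $q>2$, then $q-1$ is a prime other than $p$, and we let $T$ be a Sylow $(q-1)$-subgroup of $G_{vw}$. By (1), $T$ is elementary abelian of order $(q-1)^2$ and fixes exactly one vertex $x_2$ of $\Gamma(x_1)\setminus\{x_0\}$. It is then a Sylow subgroup of $G_{x_1x_2}$. Continuing in both directions, we find that $T$ fixes a unique line with $x_0=v$ and $x_1=w$, and we take that line.

Write $P[i,j]=P((x_i,\dots,x_j))$ and $P=P[0,1]$.

**Claim.** *If $G$ is $m$-arc-transitive and $P[0,m]\ne1$, then $P[0,m]$ induces $V$ on $\Gamma(x_m)\setminus\{x_{m-1}\}$.*

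*Proof.* The induced group is a $T$-invariant subgroup of $V$, so it is $1$ or $V$. Suppose it is $1$. By $m$-arc-transitivity, $P(\alpha)\le P(\beta)$ whenever an $(m+1)$-arc begins with the $m$-arc $\alpha$ and ends with the $m$-arc $\beta$. The two groups have the same order, so they are equal. By iteration, $P(\alpha)$ fixes every arc beginning with $\alpha$, and $P[-m,0]=P[0,m]$.

Every arc starting at $x_0$ continues either $(x_{-m},\dots,x_0)$ or $(x_m,\dots,x_0)$. So $P[0,m]$ fixes every vertex, a contradiction. ∎

In the situation of the claim, $G$ is $(m+1)$-arc-transitive and $|P[0,m]:P[0,m+1]|=q$. By induction from $m=1$, there is an integer $n$ such that $G$ is $(n+1)$-arc-transitive and, for each $m$-arc $\alpha$,
$$|P(\alpha)|=q^{\,n+1-m}\quad(1\le m\le n),\qquad P(\alpha)=1\quad(m>n).\tag{3}$$
Since $P[-1,2]=K_{vw}\ne1$, we have $n\ge3$. In particular, **$G$ is $4$-arc-transitive**.

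Put $U_i=P[i-n,i]$. By (3), $U_i$ has order $q$ and acts regularly on both $\Gamma(x_i)\setminus\{x_{i-1}\}$ and $\Gamma(x_{i-n})\setminus\{x_{i-n+1}\}$. So $P[i,j]=U_jP[i,j+1]$ for $0<j-i\le n$. This gives
$$P=U_1\cdots U_n,\qquad Q_v=U_1\cdots U_{n-1},\qquad K_{vw}=U_2\cdots U_{n-1},\tag{4}$$
and by (3) each element factorises uniquely.

We also need the following observation.

**Folding.** *Let $j-n\le k<j$. If some $g\in G$ centralises $U_j$, fixes $x_k$ and moves $x_{k+1}$, then $2(j-k)\le n$.*

Indeed, $U_j$ fixes $(x_k,\dots,x_j)$ and its image under $g$. Together these form an arc $\alpha$ of length $2(j-k)$ with $U_j\le P(\alpha)$, and (3) applies.

### Step 3. If $q>2$, then $q=3$ and $3$ divides $n$

Put $T_i=T\cap K_{x_i}$. By (1), $|T_i|=q-1$ and $T=T_i\times T_{i+1}$.

The group $U_i$ is $T$-invariant and acts faithfully as $V$ on $\Gamma(x_i)\setminus\{x_{i-1}\}$. Hence
$$C_T(U_i)=T_i,\qquad [U_i,t]=U_i\quad\text{for }t\in T\setminus T_i.\tag{5}$$
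The action at $x_{i-n}$ likewise gives $C_T(U_i)=T_{i-n}$. So $T_0=T_n$.

By Sylow's theorem, an element taking $(x_0,x_1)$ to $(x_1,x_2)$, or to $(x_0,x_{-1})$, can be chosen in $N_G(T)$. By the uniqueness of the line, $N_G(T)$ therefore contains a shift $x_i\mapsto x_{i+1}$ and a reflection $x_i\mapsto x_{-i}$.

**Claim.** $T_0\ne T_2$.

*Proof.* Otherwise, by shifting, $T_i$ depends only on the parity of $i$, and so $n$ is even. By (4) and (5), both $X=C_P(T_0)$ and $Y=C_P(T_1)$ have order at least $q^{n/2}$. Their intersection centralises $T$, so it fixes the line and is trivial by (3). Hence $P=XY$.

Every $P$-conjugate of $T_0$ is therefore a $Y$-conjugate, and so commutes with $T_1$. Consequently $\langle T_0^P\rangle$ commutes with $\langle T_1^P\rangle$. These groups contain $U_1=[U_1,T_0]$ and $U_n=[U_n,T_1]$ respectively. Since $U_1$ fixes $x_1$ and moves $x_2$, folding gives $2(n-1)\le n$. This contradicts $n\ge3$. ∎

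Suppose that $q=4$. By (1) and the Frattini argument, some element of $N_{G_{vw}}(T)$ inverts $T_0$ and centralises $T_1$. It fixes the line, so it normalises $T_2$. But the only subgroups of order $3$ in $T$ that it normalises are $T_0$ and $T_1$, and $T_2$ is neither. So $q=3$.

Now $T$ has just three subgroups of order $2$, and any three consecutive $T_i$ are distinct. Thus
$$T_i=T_j\iff i\equiv j\pmod 3.\tag{6}$$
Since $T_0=T_n$, we conclude that $3\mid n$.

### Step 4. We have $n\in\{3,4,6\}$

From now on $q=p$. First,
$$C_{G_v}(Q_v)\le K_v.\tag{7}$$
Otherwise this normal subgroup of $G_v$ is transitive on $\Gamma(v)$. It centralises $K_{vw}$, so symmetry and Lemma 2 would give $K_{vw}=1$.

Put $Z_i=Z(Q_{x_i})\ne1$. Let $b\ge1$ be the largest integer such that $Z_0$ fixes all $b$-arcs starting at $x_0$. Then $Z_i\le P[i-b,i+b]$, so $2b\le n$ by (3). The group $G_{x_i}$ normalises $Z_i$ and is transitive on the $(b+1)$-arcs starting at $x_i$. So $Z_i$ fixes none of them.

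Thus $Z_0$ fixes $x_b$, moves $x_{b+1}$, and centralises $U_{n-1}\le Q_v$. Folding gives $2(n-1-b)\le n$, that is, $n\le2b+2$.

Similarly, $Z_b$ lies in $P$ and moves $x_{-1}$. As $|P:Q_v|=p$, we have $P=Q_vZ_b$. Suppose that $[Z_0,Z_b]=1$. Then $Z_0\le Z(P)$, while (7) gives $Z(P)\le Z_0$. By symmetry $Z_0=Z(P)=Z_1$, contrary to Lemma 2.

The groups $Z_0$ and $Z_b$ normalise each other, since both fix $x_0$ and $x_b$. Hence
$$1\ne[Z_0,Z_b]\le Z_0\cap Z_b\le P[-b,2b].\tag{8}$$
By (3), $3b\le n$. Therefore $3b\le n\le2b+2$, and
$$(b,n)\in\{(1,3),\,(1,4),\,(2,6)\}.$$

### Step 5. If $q=2$, then case 2 holds

Suppose that $(b,n)=(2,6)$. By (8), $U_4=P[-2,4]\le Z_0$, so $U_4$ commutes with $U_1$, $U_2$ and $U_3$. The same argument applies at every vertex of the line. Thus $[U_i,U_j]=1$ whenever $|i-j|\le3$.

It follows that $K_{vw}=U_2U_3U_4U_5$ has exponent $2$, and that $D=U_2U_3U_4$ is a central subgroup of index $4$ in $Q_v$. As $b=2$, each of the three groups $K_{vx}$ with $x\in\Gamma(v)$ contains $D$. They have index $2$ in $Q_v$. They are distinct, because $U_1$ lies in $K_{vx_{-1}}$ but not in $K_{vx_1}$, and $G_v$ is $2$-transitive on $\Gamma(v)$. So they cover $Q_v$. Hence $Q_v$ has exponent $2$ and is abelian. But then $Z_0$ contains $U_1$, which moves $x_2$, contrary to $b=2$.

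So $b=1$ and $n\in\{3,4\}$. Then $Q_v=Z_0K_{vw}$ with $|K_{vw}|\le4$, so $Q_v$ is abelian. By (4) it is elementary abelian of order $4$ or $8$. Also $Q_v=K_v$, and $U_n$ is a complement to $Q_v$ in the Sylow $2$-subgroup $P$ of $G_v$. By (F3) and (7), $G_v=Q_v{:}H$ with $H\cong S_3$ acting faithfully on $Q_v$.

Write $Q_v=[Q_v,H']\times C_{Q_v}(H')$, where $|H'|=3$. The first factor has order $4$, and $H$ is faithful on it. The second has order at most $2$, so it is central in $G_v$. Since $2^2{:}\mathrm{GL}(2,2)\cong S_4$, we get $G_v\cong S_4$ or $S_4\times S_2$.

### Step 6. If $q=3$, then case 3 holds

By Steps 3 and 4, $n=3$ or $6$. By (4), either $Q_v\cong3^2$ or $|Q_v|=3^5$. It remains to show that $Q_v$ has a complement isomorphic to $\mathrm{GL}(2,3)$. Let $T_0=\langle t\rangle$, so that $K_v=Q_v\langle t\rangle$.

*The quotient.* The group $G_v/Q_v$ is a central extension of $S_4$ by $\langle t\rangle$. If $T_1=\langle a\rangle$, then $a$ induces a transposition on $\Gamma(v)$, and $T_{-1}=\langle at\rangle$ by (6). The reflection of Step 3 conjugates $a$ to $at$. So the two preimages of a transposition are conjugate involutions.

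This property determines the extension. Choose preimages $a_1,a_2,a_3$ of $(12),(23),(34)$. After multiplying $a_1$ and $a_3$ by $t$ if necessary,
$$a_i^2=(a_1a_2)^3=(a_2a_3)^3=1.$$
If also $(a_1a_3)^2=1$, the Coxeter presentation of $S_4$ shows that the extension is $S_4\times\langle t\rangle$, in which $a_1$ and $a_1t$ are not conjugate. So $(a_1a_3)^2=t$. These relations, with $t$ central and $t^2=1$, define a group of order at most $48$, so they present the extension.

The extension $\mathrm{GL}(2,3)\to\mathrm{PGL}(2,3)\cong S_4$ has the same property, as the matrices $\pm\operatorname{diag}(1,-1)$ show. Hence $G_v/Q_v\cong\mathrm{GL}(2,3)$.

*The splitting.* Put $C=C_{G_v}(t)$. By the Frattini argument, $G_v=Q_vC$. By (5) and (6), $t$ centralises $U_i$ when $3\mid i$ and inverts it otherwise. Unique factorisation in (4) shows that $C\cap Q_v$ is $1$ when $n=3$ and $U_3$ when $n=6$.

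Moreover $U_n\le C$ and $U_n\cap Q_v=1$. As $|C:C\cap Q_v|=48$, the group $(C\cap Q_v){:}U_n$ is a Sylow $3$-subgroup of $C$. By (F3), $C\cap Q_v$ has a complement in $C$, and this is a complement to $Q_v$ in $G_v$.

This completes the proof of Theorem A. ∎

## 6. Complement: the vertex-intransitive case

Let $G_w^{[2]}$ be the pointwise stabiliser of the ball of radius $2$ about $w$. A dot denotes an extension that need not split.

**Theorem B** (compare [3, Theorem 1.2]). *Let $\Gamma$ be $G$-star-transitive and $G$-st(edge)-transitive, with $G$ not vertex-transitive. Then $\Gamma$ is bipartite and locally $(G,3)$-arc-transitive, with two distinct valencies. If both are at least $6$, then the ends of any edge can be named $v,w$, with valencies $r,\ell$ respectively, so that one of the following holds.*

*(a) $K_{vw}=1$, $G_v\cong S_r\times S_{\ell-1}$ and $G_w\cong S_\ell\times S_{r-1}$.*

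*(b) $G_w^{[2]}=1$, $A_{r-1}^{\ell-1}\le K_{vw}\le S_{r-1}^{\ell-1}$, and for some $m\ge1$,*
$$G_w=A_{r-1}^{\ell}.2^m.S_\ell\le S_{r-1}\wr S_\ell,$$
$$G_v=(A_r\times A_{r-1}^{\ell-1}).2^m.S_{\ell-1}\le S_r\times(S_{r-1}\wr S_{\ell-1}).$$

*Proof.* Lemma 1 gives $(*)$ and local $3$-arc-transitivity. So $G$ is edge-transitive, and its two vertex orbits form a bipartition. Their valencies differ by star-transitivity. Assume both are at least $6$. If $K_{vw}=1$, the proof of (2) gives (a). So let $K_{vw}\ne1$.

Call a nonabelian simple subnormal subgroup a *component*, and let $R(H)$ be generated by the components of $H$. Since $O_p(S_k)=1$ for $k\ge5$, we have $O_p(K_v)=O_p(K_{vw})=O_p(K_w)$ for every prime $p$. This group is trivial by Lemma 2, so $K_{vw}$ has a component.

By Lemma 2, $R(K_v)$ and $R(K_w)$ do not both lie in $K_{vw}$. Say $R(K_w)\not\le K_v$. As in Step 1, the group $X=\langle R(K_x):x\in\Gamma(v)\rangle$ is transitive on $\Gamma(v)$ and normalises every subnormal subgroup of $K_v$. Hence $K_{vw}\trianglelefteq XG_{vw}=G_v$, and $G_w^{[2]}=1$ by Lemma 2.

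Thus $G_w\le S_{r-1}\wr S_\ell$, with coordinates indexed by $\Gamma(w)$, and $K_w$ projects onto each coordinate. A component of $K_w$ projects onto $1$ or $A_{r-1}$ in each coordinate. Distinct components commute by (F1), so their supports form a $G_w$-invariant partition of $\Gamma(w)$. The support of a component of $K_{vw}$ omits $v$, so by primitivity all supports are singletons. Therefore $E=R(K_w)$ equals $A_{r-1}^\ell$, and $K_w/E\cong2^m$ with $m\ge1$. This proves the claims about $G_w$ and $K_{vw}$.

Put $M=R(K_{vw})=A_{r-1}^{\ell-1}$ and $C=C_{G_v}(M)$. Both are normal in $G_v$. We have $G_{vw}\le S_{r-1}\times(S_{r-1}\wr S_{\ell-1})$, and the centraliser of $M$ in this product is the first factor. So $C\cap K_v=1$, and $C$ contains the remaining component of $E$. Thus $C$ embeds as a nontrivial normal subgroup of $S_r$, whence $C'\cong A_r$ and $G_v=C'G_{vw}$.

It follows that $G_v$ embeds in $G_v/K_v\times G_v/C\le S_r\times(S_{r-1}\wr S_{\ell-1})$. Finally, $(C'\times M)\cap G_{vw}=E$, so $G_v/(C'\times M)\cong G_{vw}/E=2^m.S_{\ell-1}$. ∎

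**Remark.** The other alternatives in [3, Theorem 1.2] together say only that some valency is at most $5$. The shapes in (b) are those reached in the proof in [3]. The statement there displays the shapes with $m=1$ as lower bounds, but these cannot be read as subgroup inclusions.

For example, let $G$ consist of the elements of $S_9\wr S_7$ whose seven base coordinates have sign product $1$. Let it act on the incidence graph of points and axis-parallel lines of $\{1,\dots,9\}^7$. Both transitivity conditions hold. For a point $w$ we have $G_w/A_8^7=2^6{:}S_7$, where $2^6$ is the even-weight module. A subgroup $2.S_7$ of this quotient would meet $2^6$ in an $A_7$-invariant subgroup of order $2$ or $4$, and there is none.
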